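# From Weakly Coupled φ⁴ Chains to Quantum Annealing with Exponentially Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly coupled classical φ⁴ chains are commonly identified with the quantum transverse field Ising (TFI) model by keeping two transfer-operator levels per chain. We prove this correspondence with an error that is exponentially small at low temperature. The φ⁴ two-point function lies between those of two TFI models whose parameters differ by a relative amount $e^{-(E_K+o(1))/T}$, where $E_K$ is the lattice kink energy. The bound is uniform in volume and distance and includes the critical point. It holds for every bounded-degree connectivity and for imaginary-time annealing schedules of any length. It determines the critical line for weak inter-chain coupling $C_\perp$ with relative error $O(C_\perp\log^8(1/C_\perp))$. We also prove volume-independent lower bounds on the memory time of the Hamiltonian dynamics under single and periodic kicks.

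## I. Significance Paragraph

The TFI model underlies quantum annealing, and arrays of classical double wells have been proposed as a tractable stand-in for it. Using one system in place of the other requires an error estimate that survives in large systems and near criticality. We supply such an estimate. The kink fugacity of one chain acts as the transverse field, and distance along the chains acts as imaginary time. The kink energy also controls how long the classical array is guaranteed to remember its initial pattern.

## II. Introduction

The thermodynamics of a φ⁴ chain is governed by a transfer operator whose two leading levels are split by kinks [1,2]. Stoeckly and Scalapino [3] and Bishop and Krumhansl [4] treated planar arrays by retaining these two levels, which leads to the TFI chain solved by Pfeuty [5]. Kerr and Bishop [6] simulated the dynamics of such arrays.

Thudiyangal, Kevrekidis, Saxena and Bishop [7] took this mapping as the basis for an analogy with quantum annealers [8]. They found regimes of memory and memory loss in simulations of kicked arrays. They also remarked that the exact mapping is unavailable in higher dimensions and for other connectivities.

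The two-level projection remains the standard derivation [9], but the inter-chain coupling does mix in higher levels. Their total effect grows with the volume, and there is no many-body gap to control it at the critical point. Rigorous work on the related quantum anharmonic crystals gives separate sufficient conditions for order and disorder [10]. Wells' inequality [11] bounds φ⁴ correlations from below by Ising correlations, with a large loss in the couplings. To our knowledge, even the leading constant in the two-level prediction for the critical line has not been proved.

Here we prove the mapping with exponentially small error, including the geometries left open in [7] and couplings that vary along the chains. We replace pieces of the φ⁴ chains by Ising chains one at a time and compensate each error by a small change of nearby couplings. This compensation idea comes from Aizenman and Grimmett and from Bezuidenhout, Grimmett and Kesten [12]. We also use duplicate variables [13] and the φ⁴ random-cluster representation [14].

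We then turn to the kick protocols of [7]. Volume-independent stability times are known for undriven single-well lattices [15]. Our bounds for driven double wells use the relative entropy inequality familiar from hydrodynamic limits [16].

## III. The Model: Weakly Coupled φ⁴ Chains on a Graph

Let $\mathcal G$ be a finite connected graph with at least two vertices and degrees at most $D$. Each vertex $u$ carries a periodic chain with sites $x=(l,u)$, $l\in\mathbb Z_L$. With $V(q)=(q^2-1)^2/4$, set

$$
\mathcal H=\sum_x\frac{p_x^2}{2}+\sum_{l,u}U(q_{l,u},q_{l+1,u})+\sum_{l,\,uv\in\mathcal G}\frac{C_\perp(l,uv)}{2}(q_{l,u}-q_{l,v})^2,
$$

$$
U(q,q')=\tfrac12C_\parallel(q-q')^2+\tfrac12V(q)+\tfrac12V(q').
$$

The model of [7] is the planar case with constant $C_\perp$. We write $\beta=1/T$, $a_x=|q_x|$ and $\sigma_x=\operatorname{sgn}q_x$. Gibbs averages and covariances are denoted by $\langle\cdot\rangle$ and $\langle\cdot\,;\cdot\rangle$.

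Let $\lambda_0,\lambda_1$ be the top even and odd eigenvalues of the kernel $e^{-\beta U}$. Let $\varphi_0,\varphi_1$ be the normalized eigenfunctions, positive for $q>0$. Define

$$
\Gamma=\tfrac12\log\frac{\lambda_0}{\lambda_1},\qquad m=\int q\,\varphi_0\varphi_1\,dq,\qquad \kappa(l,uv)=\frac{m^2C_\perp(l,uv)}{T\,\Gamma}.
$$

The lattice kink energy $E_K>0$ is the infimum of $\sum_lU(q_l,q_{l+1})$ over finite paths from $-1$ to $1$.

On the quantum side, take Pauli matrices $\hat X_u,\hat Z_u$ and, for $\eta>0$,

$$
H_l^{\eta}=-\eta^{-1}\sum_u\hat X_u-\eta\sum_{uv}\kappa(l,uv)\hat Z_u\hat Z_v .
$$

For sites $o=(l,u)$ and $z=(l',v)$, insert $\hat Z_u$ and $\hat Z_v$ before the factors with indices $l$ and $l'$ in $\operatorname{Tr}\prod_k e^{-\Gamma H^\eta_k}$. Dividing by the trace without insertions defines $G_\eta(o,z)$.

**Theorem 1.** *Fix $C_\parallel>0$, $D$ and $R\ge1$. There is $T_0>0$ such that the following holds whenever $T<T_0$, $L\Gamma\ge1$ and $R^{-1}\le\kappa(l,uv)\le R$. If $o,z$ lie on different chains, or at distance at least $\beta^2$ on one chain, then*

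$$
(1-\epsilon)\,G_{1-\epsilon}(o,z)\le\frac{\langle q_oq_z\rangle}{m^2}\le(1+\epsilon)\,G_{1+\epsilon}(o,z),\tag{1}
$$

*where $\epsilon=\beta^7\Gamma=e^{-\beta(E_K+o(1))}$.*

In these variables $C_\perp$ supplies the Ising exchange. The identification of $C_\perp$ with the transverse field in [7] corresponds to the Kramers–Wannier dual variables of the planar case.

To obtain annealing, let $\kappa$ follow a ramp and its mirror image, and keep it constant elsewhere. As $L\to\infty$, the constant stretch projects onto a ground state. At the mirror plane, $G_\eta$ is then the correlation in the state annealed along the ramp in imaginary time.

For constant $C_\perp$ and $\mathcal G=(\mathbb Z/M\mathbb Z)^d$, define

$$
Q^2=\limsup_{r\to\infty}\limsup_{M\to\infty}\limsup_{L\to\infty}\langle q_{0,0}\,q_{0,re_1}\rangle,\qquad T_c=\sup\{T:Q>0\}.
$$

The same limits of $G_1$ define the TFI ground-state order parameter $Q_I(\kappa)$, which has a threshold $\kappa_c\in(0,\infty)$. For the planar array, $d=1$, one has $\kappa_c=1$ and $Q_I=(1-\kappa^{-2})_+^{1/8}$ [5].

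**Corollary.** *Under the hypotheses of Theorem 1,*

$$
(1-\epsilon)\,Q_I\big((1-\epsilon)^2\kappa\big)^2\le Q^2/m^2\le(1+\epsilon)\,Q_I\big((1+\epsilon)^2\kappa\big)^2.\tag{2}
$$

*As $C_\perp\to0$, we have $T_c\log(1/C_\perp)\to E_K$ and*

$$
C_\perp=\kappa_c\,\frac{T_c\,\Gamma(T_c)}{m(T_c)^2}\Big[1+O\big(C_\perp\log^8(1/C_\perp)\big)\Big].\tag{3}
$$

## IV. Equilibrium Analysis of the Model

Throughout this section $T$ is small, and the positive constants $c,C$ depend only on $C_\parallel,D,R$.

### A. A single chain

Consider the kernels

$$
\mathcal T_\theta(q,q')=e^{-\beta U(q,q')+\beta\theta(q+q')^2/2},\qquad|\theta|\le\beta^{-5},
$$

with corresponding parameters $\Gamma_\theta,m_\theta$. Put $b_-=1-\sqrt T$, and let $b_+\ge2$ be a constant to be fixed in Sec. IV B. An *isolated segment* is a chain on the sites $0,\dots,n$ with fixed end amplitudes and free end signs.

**Lemma 1.** *The following hold uniformly in $\theta$ as $T\to0$.*

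*(a) $m_\theta\to1$, $T\log\Gamma_\theta\to-E_K$, $|\partial_\theta m_\theta|\le C\beta$ and $|\partial_\theta\log\Gamma_\theta|\le C\beta^{7/2}$.*

*(b) Suppose that the end amplitudes of an isolated segment lie in $[b_-,b_+]$, and that all gaps in $0<l_1<\dots<l_k<n$ are at least $\beta^2$. Then, for $i,j\in\{0,1\}$,*

$$
\big|\langle\sigma_0^i\sigma_n^jq_{l_1}\cdots q_{l_k}\rangle-m_\theta^k\langle\sigma_0^i\sigma_n^j\sigma_{l_1}\cdots\sigma_{l_k}\rangle_I\big|\le C^{k+1}\beta^2\Gamma,
$$

*where $I$ denotes the Ising chain with pair correlation $e^{-2\Gamma_\theta|l-l'|}$.*

*(c) Suppose that the end amplitudes lie in $[0,b_+]$, and that $l$ is at least $\beta^2$ from both ends. Then $\mathbb P(a_l\ge\frac12)\ge\frac12$ and $\langle a_l\rangle\ge1-o(\sqrt T)$.*

*Proof.* We suppress $\theta$ and write $\hat{\mathcal T}=\mathcal T/\lambda_0$.

*Harmonic limit.* The two parity sectors have the positive kernels $\mathcal T(a,a')\pm\mathcal T(a,-a')$ on the half-line. The second term has Hilbert–Schmidt norm at most $e^{-c\beta}$, because $U\ge c(1+q^2+q'^2)$ when $qq'\le0$.

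Substitute $a=1+\xi\sqrt T$ and use $V(a)\ge(a-1)^2/4$. By dominated convergence, both operators, multiplied by $\beta^{1/2}$, converge in Hilbert–Schmidt norm to

$$
\exp\big[-\tfrac12C_\parallel(\xi-\xi')^2-\tfrac12(\xi^2+\xi'^2)\big].
$$

This kernel has a simple top eigenvalue with a centered Gaussian eigenfunction. Hence $\lambda_0\sim\lambda_1\asymp\sqrt T$, and all other eigenvalues have modulus at most $(1-c)\lambda_1$. In each well, $\varphi_0$ and $|\varphi_1|$ converge to the same Gaussian.

The same domination shows that $\xi\hat{\mathcal T}$ and $q\hat{\mathcal T}$ have bounded norms, that $\|\partial_\theta\mathcal T\|\le C\beta\lambda_0$, and that $\|\hat{\mathcal T}\|_{L^2\to L^\infty}\le\beta^C$. It follows that $m\to1$ and $\int\min(a,2)\varphi_0^2=1+o(\sqrt T)$. First-order perturbation theory in each parity sector gives $|\partial_\theta m|\le C\beta$. The eigenvalue equation gives $\varphi_0\ge e^{-C\beta}$ on $[0,b_+]$.

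The trial functions $|\varphi_1|$ and $\sigma\varphi_0$ yield

$$
4\iint_{q>0>q'}|\varphi_1|\,\mathcal T\,|\varphi_1|\le\lambda_0-\lambda_1\le4\iint_{q>0>q'}\varphi_0\,\mathcal T\,\varphi_0 .\tag{4}
$$

In particular, $e^{-C\beta}\le\Gamma\le e^{-c\beta}$.

*Segments.* Replace each power of $\hat{\mathcal T}$ between insertions by its rank-two part. With $\psi=\varphi_1/\varphi_0$ and end amplitudes $b,b'\in[0,b_+]$, the first average in (b) becomes

$$
\psi(b)^i\psi(b')^jm^k\langle\sigma_0^i\sigma_n^j\sigma_{l_1}\cdots\sigma_{l_k}\rangle_I+O(C^{k+1}e^{-c\beta^2}).\tag{5}
$$

Likewise, the law of $q_l$ in (c) is within $e^{-c\beta^2}$ of $\varphi_0^2\,dq$ in total variation. This proves (c). Also, $e^{2n\Gamma}\langle\sigma_0\sigma_n\rangle\to\psi(b)\psi(b')$ as $n\to\infty$, so $\psi$ is nondecreasing by Griffiths' inequality.

*Comparison of eigenfunctions.* Put $\delta=\beta^2\Gamma$ and $n=\lceil\beta^2\rceil$. Positivity of the kernel gives

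$$
|\varphi_1|\le e^{2n\Gamma}\hat{\mathcal T}^n|\varphi_1|\le(1+C\delta)\varphi_0+r,\qquad\|r\|_2+\|r\|_\infty\le e^{-c\beta^2}.
$$

Thus $\psi\le1+C\delta$ on $[0,b_+]$. The signed measures $\pi_j=\lambda_j^{-1}\varphi_j(q)\mathcal T(q,q')\varphi_j(q')\,dq\,dq'$ both have total mass one. The last display therefore gives

$$
\|\pi_0-\pi_1\|_1=2\|(\pi_1-\pi_0)_+\|_1\le C\delta .
$$

Their marginals are $\varphi_j^2$. By monotonicity of $\psi$, we get $(1-\psi(b)^2)\int_0^b\varphi_0^2\le C\delta$. The integral is at least $c$ when $b\ge b_-$. Hence $\psi=1+O(\delta)$ on $[b_-,b_+]$.

The Hellmann–Feynman formula reads $\partial_\theta\Gamma=\frac\beta4\int(q+q')^2\,d(\pi_0-\pi_1)$. The region $\max(|q|,|q'|)>\beta^{1/4}$ contributes at most $e^{-c\beta^2}$, so $|\partial_\theta\Gamma|\le C\beta^{3/2}\delta$. This is the last bound in (a). It implies $\Gamma_\theta\asymp\Gamma_0$, and (b) now follows from (5).

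*Kink energy.* Let $E(n,\zeta)$ be the minimum of $\sum_{l=-n}^nU(q_l,q_{l+1})$ over paths with $q_0q_1\le0$ or $|q_0|\le\zeta$. We claim that

$$
\liminf_{n\to\infty}\lim_{\zeta\downarrow0}E(n,\zeta)\ge E_K.\tag{6}
$$

By compactness we may take $\zeta=0$. Replacing $q_l$ by $-|q_l|$ for $l\le0$ and by $|q_l|$ for $l\ge1$ does not raise the energy. Each half of a minimizer contains a site with $V\le C/n$. Continuing from these two sites to $-1$ and $1$ costs $o(1)$, which proves (6).

Apply the eigenvalue equation $n$ times to each $\varphi_0$ in (4). Laplace's principle and (6) give $\limsup T\log\Gamma\le-E_K$.

Conversely, the stationary chain satisfies $\langle(\psi(q_0)-\psi(q_n))^2\rangle=2(1-e^{-2n\Gamma})\le4n\Gamma$. Restrict this average to a tube of width $\sqrt T$ around any fixed path from $-1$ to $1$. The integrand is at least one there, which gives $\liminf T\log\Gamma\ge-E_K$. ∎

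### B. Inequalities for hybrid models

A *hybrid model* has weight $\exp(\sum_{e=xy}K_eq_xq_y)$ with $K_e\ge0$, and two kinds of sites.

- A *quartic* site has single-site weight $e^{-\beta q^4/4-\mu_xq^2}$ with $|\mu_x|\le C\beta$. Its couplings sum to at most $C\beta$.
- A *discrete* site takes two values $\pm b_x$, with $\frac12\le b_x\le b_+$.

We use three known facts.

**(G) Ginibre's inequality [17].** Consider the cone generated by products of signs and of nonnegative nondecreasing functions of single amplitudes. Take any even single-site measures and any interaction in this cone, with partition function $Z$. For $f,g$ in the cone, $\langle f\rangle\ge0$, and $Z^2\langle f;g\rangle$ is a power series in the couplings with nonnegative coefficients.

**(N) Newman's inequality [18].** For odd $k$, with repeated sites allowed,

$$
\langle q_zq_{x_1}\cdots q_{x_k}\rangle\le\sum_i\langle q_zq_{x_i}\rangle\Big\langle\prod_{j\ne i}q_{x_j}\Big\rangle .
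$$

**(F) Random-cluster representation [14].** Given $q$, open each bond independently with probability $(1-e^{-2K_eq_xq_y})_+$, and call the result $\omega$. Given $(a,\omega)$, the clusters have independent uniform signs. The law of $(a,\omega)$ is positively associated and is stochastically increasing in each $K_e$ and $-\mu_x$. The reason is that the amplitude law satisfies the FKG lattice condition by Griffiths' inequalities, while the conditional random-cluster measure is associated and increasing in $a$. This reasoning also applies with discrete sites and after identifying a set of signs.

From now on let $F=q_oq_z$ and $d(x,y)=\langle F;q_xq_y\rangle\ge0$. For functions $\Phi_0,\Phi_1$ of the amplitudes,

$$
\langle F;\Phi_0+\Phi_1\sigma_x\sigma_y\rangle\ge0\quad\text{if }\Phi_1\ge0\text{ and both }\Phi_0,\ \Phi_0+\Phi_1\text{ are nondecreasing}.\tag{7}
$$

Indeed, the covariance conditional on $a$ is nonnegative by (G). Both conditional means increase with $a$, so (F) applies to them.

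Let $\langle\cdot\rangle_2$ denote the model with its entire exponent doubled.

**Lemma 2.** *At quartic sites, $\|q_x\|_n\le C(b_+^{1/3}+n^{1/4})$ in both models, with $C$ independent of $b_+$. For even $k\ge4$,*

$$
\langle F;q_{x_1}\cdots q_{x_k}\rangle\le2^{k-3}\max_i\langle q_{x_i}^{k-2}\rangle_2\sum_{i<j}d(x_i,x_j).\tag{8}
$$

*Proof.* For even $n\ge2$, let $s$ be the largest value of $\|q_x\|_{n+2}$ over quartic sites. Integrate $q_x^{n-1}$ by parts at a maximizing site. Hölder's inequality gives $s^4\le C(s^2+b_+s)+nT$, which proves the moment bound.

For (8), write two independent copies of the field as $t+r$ and $t-r$. Using the symmetry $t\leftrightarrow r$,

$$
\langle F;q_{x_1}\cdots q_{x_k}\rangle=4\sum_{|Y|\text{ odd}}\Big\langle t_or_z\prod_{i\notin Y}t_{x_i}\prod_{j\in Y}r_{x_j}\Big\rangle,
$$

where $Y\subset\{1,\dots,k\}$. In particular, $d(x,y)=4\langle t_or_z(t_xr_y+t_yr_x)\rangle$.

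Given $|r|$, the field $t$ is independent of the signs of $r$, and these signs form an Ising ferromagnet. The law of $t$ is the doubled model with extra factors $e^{-3\beta r_x^2t_x^2}$ and with some discrete sites set to zero. By (G), its moments are at most those of $\langle\cdot\rangle_2$.

Apply (N) and Hölder's inequality to $t$, and then repeat with $t$ and $r$ exchanged. The average indexed by $Y$ is at most

$$
\max_i\langle q_{x_i}^{k-2}\rangle_2\sum_{i\notin Y,\,j\in Y}\langle t_or_zt_{x_i}r_{x_j}\rangle .
$$

Each ordered pair $(i,j)$ occurs for $2^{k-3}$ sets $Y$. ∎

We now fix $b_+$ so large that $b_+^2>12\max\{\langle q_x^2\rangle,\langle q_x^2\rangle_2\}$ at all quartic sites.

**Lemma 3.** *Let $f,g$ be nondecreasing $C^1$ functions, let $\alpha_0,\alpha_1>0$, and put $\theta_*=\int_0^1[(1-s)/\alpha_0+s/\alpha_1]^{-1}ds$. If $f-g\le\min(\alpha_0g',\alpha_1f')$ on $[-\theta_*,0]$, then $f(-\theta_*)\le g(0)$. If $g-f$ satisfies the same bound on $[0,\theta_*]$, then $f(\theta_*)\ge g(0)$.*

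*Proof.* Let $\theta(s)$ be the integral up to $s$. In the first case, $(1-s)g(-\theta(s))+sf(-\theta(s))$ has nonpositive derivative. In the second, $(1-s)g(\theta(s))+sf(\theta(s))$ has nonnegative derivative. ∎

### C. Pinning amplitudes

Fix an integer $N\ge1$. No constant below depends on it. Split each inter-chain term $\beta C_\perp q_{l,u}q_{l,v}$ into $N$ equal parallel *bridges*, labelled $l,l+1/N,\dots,l+(N-1)/N$.

To *tilt* a collection of sites and bonds by $\theta$ means to multiply the weight by $e^{\theta\mathcal N}$, where

$$
\mathcal N=\beta\sum_xq_x^2+\sum_{e=xy}\nu_eq_xq_y .
$$

The sums run over the collection, with $\nu_e=\beta$ on chain bonds and $\nu_e=\Gamma/N$ on bridges. A uniformly tilted chain has kernel $\mathcal T_\theta$. All estimates below hold while accumulated tilts are at most $\beta^{-5}$ in size. The tilts actually used are $O(\beta^3\Gamma)$.

Let $\ell=\lfloor1/(20\Gamma)\rfloor$. Divide $\mathbb Z_L$ into an even number, at least 20, of consecutive arcs $A_j$ with lengths in $[\ell,2\ell]$. A *pin* is a site whose amplitude is fixed and whose sign is free.

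**Lemma 4.** *There are two hybrid models whose values of $\langle F\rangle$ bound the original value from above and below. Each has one pin in every even arc of every chain, with amplitude $b_+$ in the upper model and $b_-$ in the lower. The pins are at longitudinal distance greater than $\beta^2$ from $o$ and $z$. The on-site part of the inter-chain energy is absent, all chains have a common uniform tilt, and all tilts are $O(\beta\Gamma)$.*

*Proof.* We insert the pins successively. For $x\ne o,z$, the function $\gamma_x(a)=\langle F\mid a_x=a\rangle$ is nondecreasing by (G).

*Upper model.* Dropping the on-site part of the inter-chain energy raises $\langle F\rangle$. Put $h=a_x^2(b_+^2-a_x^2)$. By (8) and the choice of $b_+$, we have $\langle F;h\rangle\ge0$. By (N), $\langle h\rangle>0$. Since $(\gamma_x(a_x)-\gamma_x(b_+))h\le0$ pointwise,

$$
\langle F\rangle\langle h\rangle\le\langle\gamma_x(a_x)h\rangle\le\gamma_x(b_+)\langle h\rangle .
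$$

Thus pinning at $b_+$ raises $\langle F\rangle$.

*Lower model.* Take the next even arc and let $A'$ be its set of allowed pin positions, so that $|A'|\ge\ell/2$. Tilt all sites of the arc and all bonds touching them by $\theta$. Define

$$
g(\theta)=\langle F\rangle,\qquad f(\theta)=\frac1{|A'|}\sum_{x\in A'}\gamma_x(b_-).
$$

Compare by (G) with an isolated segment centered at $x$, of half-length $\lceil\beta^2\rceil$, with zero end amplitudes and tilt $-\beta^{-5}$. Lemma 1(c) gives $\langle a_x^2\rangle-b_-^2\ge\sqrt T$. Averaging the inequality $(\gamma_x(a_x)-\gamma_x(b_-))(a_x^2-b_-^2)\ge0$ then gives

$$
\gamma_x(b_-)-\langle F\rangle\le\beta^{1/2}d(x,x).
$$

Since $g'\ge\beta\sum_{x\in A'}d(x,x)$, we obtain $f-g\le\Gamma g'$.

For a second bound, regard $\gamma_x(a)$ as an average with an Ising spin at $x$ and couplings $aK_{xy}$. Let $Z_a$ be the partition function. By (G), both $Z_a$ and $Z_a^2\gamma_x'(a)$ are nondecreasing. Convexity of $\log Z_a$ and Lemma 2 give $Z_{b_-}/Z_0\le e^{C\beta}$. Hence

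$$
\gamma_x(b_-)-\langle F\rangle\le\gamma_x(b_-)-\gamma_x(0)\le e^{C\beta}b_-\gamma_x'(b_-).
$$

Here $b_-\gamma_x'(b_-)$ equals $\sum_{e=xy}K_ed(x,y)$ in the pinned model, and $K_e\le C\nu_e$. Thus $f-g\le e^{C\beta}f'$.

Lemma 3 applies with $\alpha_0=\Gamma$ and $\alpha_1=e^{C\beta}$, for which $\theta_*\le C\beta\Gamma$. After the tilt $-\theta_*$, some $x\in A'$ therefore satisfies $\gamma_x(b_-)\le g(0)$, and we pin that site.

No site or bond is tilted more than twice. Finally, lower all chains to a common tilt $-C\beta\Gamma$, which also absorbs the on-site inter-chain terms. By (G), this lowers $\langle F\rangle$ further. ∎

### D. Replacing a segment

The pins divide the chains into segments, each containing exactly one odd arc. Let $S$ be the segment of chain $u$ that contains $A_j$, with pins at $l_-$ and $l_+$. Its bridges are those at $u$ with labels in $[l_-,l_+)$. Its *terminals* are its two pins and the far ends of its bridges. Let $\Gamma_S,m_S$ be the values of $\Gamma_\theta,m_\theta$ at its current tilt.

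To *replace* $S$, remove its interior and its chain bonds. Join the signs of its pins by an Ising chain with spacing $1/N$ and $\tanh K=e^{-2\Gamma_S/N}$. In a bridge with label $\tau$, substitute $m_S\sigma_\tau$ for the displacement on $S$.

The *neighborhood* $B$ of $S$ consists of:

- the segments of $u$ containing $A_{j-2}$ and $A_{j+2}$;
- the segments containing $A_{j-2}$, $A_j$ and $A_{j+2}$ on each neighbor $v$ of $u$;
- the bridges between $u$ and each such $v$ in $A_{j-2}$ and $A_{j+2}$.

It contains every terminal of $S$, but none of the chain bonds or bridges of $S$. Any of its segments may already have been replaced.

Let $\mathcal O$ be the event that all chain bonds of $B$ are open and that, for each $v$, each of the two groups of bridges contains an open bridge. On $\mathcal O$, all of $B$ is connected.

**Lemma 5.** *We have $\mathbb P(\mathcal O)\ge c$. If $\mathcal N$ generates the tilt of $B$, then $d(x,y)\le C\beta\langle F;\mathcal N\rangle$ for all $x,y\in B$.*

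*Proof.* By (F), a segment is entirely open with at least the probability that it has in isolation. That probability equals the correlation of its end signs. It is at least $c$, by Lemma 1(b) for a quartic segment and directly for an Ising segment.

Consider one group of bridges. By Lemma 1(c) and (F), the expected fraction with both end amplitudes at least $\frac12$ is at least $\frac15$. This fraction is therefore at least $\frac1{10}$ with probability at least $\frac1{10}$. Given $a$ and all other bonds, each such bridge is open with probability at least $\tanh(K_e/4)\ge c\Gamma/N$. The group has at least $N\ell$ bridges, so one is open with probability at least $c$. Association gives $\mathbb P(\mathcal O)\ge c$.

*Amplitudes.* Let $h=a_x$ or $h=a_xa_y$. Applying (G) to the measure weighted by $h$ gives $\langle F;h^2\rangle\ge\langle h\rangle\langle F;h\rangle$. Comparison with an uncoupled site gives $\langle a_x\rangle\ge c\beta^{-1/2}$. Together with (8), this yields

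$$
\langle F;a_x\rangle\le C\beta^{1/2}d(x,x),\qquad\langle F;a_xa_y\rangle\le C\beta\,[d(x,x)+d(y,y)+d(x,y)].\tag{9}
$$

*Reduction to signs.* Let the constant $C_0$ bound all second moments in the doubled model. Put $\Phi=a_xa_y[1-(a_x^2+a_y^2)/(24C_0)]$. By (8),

$$
\tfrac12d(x,y)\le\langle F;\Phi\,\sigma_x\sigma_y\rangle+\tfrac14[d(x,x)+d(y,y)].
$$

Both $\Phi$ and its partial derivatives are bounded above. We may therefore use (7) with $\Phi_1=C-\Phi$ and $\Phi_0=C(a_x+a_y)$. With (9), this gives

$$
d(x,y)\le C\langle F;\sigma_x\sigma_y\rangle+C\beta^{1/2}[d(x,x)+d(y,y)].\tag{10}
$$

*Signs.* We have

$$
\langle F\mid\sigma_x=\sigma_y\rangle\le\langle F\mid\sigma\text{ constant on }B\rangle\le\langle F\mid\mathcal O\rangle .
$$

The first inequality is (G). The second follows from (F), because $\mathbb P(\mathcal O\mid q)$ is the indicator of constant sign on $B$ times an increasing function of $a$. Moreover, $\sum_{e\in B}\omega_e-1_{\mathcal O}$ and $\langle F\mid a,\omega\rangle$ are increasing. Therefore

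$$
\langle F;\sigma_x\sigma_y\rangle\le\frac{2\langle F;1_{\mathcal O}\rangle}{\mathbb P(\mathcal O)}\le C\sum_{e\in B}\langle F;\omega_e\rangle .\tag{11}
$$

For a bond $e=x'y'$, we have $\langle\omega_e\mid q\rangle=\frac12(1+\sigma_{x'}\sigma_{y'})(1-e^{-2K_ea_{x'}a_{y'}})$. If both ends are discrete, then $\langle F;\omega_e\rangle\le Cd(x',y')$, with an additional factor $K_e$ when $e$ is a bridge. Otherwise $K_e\le C\nu_e$, and (7) and (9) give

$$
\langle F;\omega_e\rangle\le K_e\langle F;q_{x'}q_{y'}+a_{x'}a_{y'}\rangle\le C\beta\nu_e[d(x',y')+d(x',x')+d(y',y')].
$$

The diagonal terms vanish at discrete sites, and $\sum_{e\ni x'}\nu_e\le C\beta$ at quartic sites. Summing over $e$ and using (10) and (11) proves the lemma. ∎

**Lemma 6.** *Suppose that $S$ contains neither $o$ nor $z$. There is $\theta_*\le C\beta^3\Gamma$ such that replacing $S$ and tilting $B$ by $\theta_*$ does not decrease $\langle F\rangle$. Replacing $S$ and tilting $B$ by $-\theta_*$ does not increase it.*

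*Proof.* Let $\langle\cdot\rangle_0$ be the model with the interior, chain bonds and bridges of $S$ deleted. Let $d_0$ be the maximum of $\langle F;q_xq_y\rangle_0$ over terminals $x,y$.

Integrating out $S$ multiplies the weight of this model by a constant times

$$
W=\Big\langle(1+s\hat s)(1+s'\hat s')\exp\sum_eK_e\hat q_{x_e}q_{y_e}\Big\rangle_S .
$$

Here hatted variables are averaged in the isolated segment, $s,s'$ are the signs of the pins, and $e=x_ey_e$ runs over the bridges of $S$. Let $\widetilde W$ be the corresponding factor after replacement. Both are power series in the terminal variables with nonnegative coefficients, and their averages are at least one.

Define $\|W\|$ by summing the absolute coefficients, with weight $C_1^kk^{k/4}$ on terms of degree $k$. For a large constant $C_1$, Lemma 2 and (N) give, for any series $P$ in the terminal variables,

$$
|\langle P\rangle_0|\le\|P\|,\qquad|\langle F;P\rangle_0|\le\|P\|\,d_0,\qquad|\langle q_zP\rangle_0|\le\|P\|\max_y\langle q_zq_y\rangle_0,\tag{12}
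$$

where $y$ runs over terminals.

Expand the exponential in ordered $k$-tuples of bridges. The total bridge coupling is at most $C$, and it is at most $C\Gamma$ per unit length. Call a tuple *crowded* if two labels, or a label and a pin, are within distance $\beta^2+1$.

Crowded tuples have total coupling weight at most $C^k\beta^2\Gamma$, and their segment averages are at most $C^kk^{k/4}$. For every other tuple, Lemma 1(b) shows that the two segment averages differ by at most $C^{k+1}\beta^2\Gamma$. This includes the shift from a site to the bridge label, which changes an Ising correlation by at most $Ck\Gamma$. Since $\sum_kC^kk^{k/2}/k!$ converges,

$$
\|W\|+\|\widetilde W\|\le C,\qquad\|W-\widetilde W\|\le C\beta^2\Gamma.\tag{13}
$$

Let $g(\theta)$ and $f(\theta)$ be $\langle F\rangle$ before and after replacement, with $B$ tilted by $\theta$. This tilt does not change $W$ or $\widetilde W$. We have $g=\langle F\rangle_0+\langle F;W\rangle_0/\langle W\rangle_0$, and likewise for $f$. Equations (12) and (13) give

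$$
|f-g|\le C\beta^2\Gamma\,d_0 .
$$

It remains to bound $d_0$. Restore either version of $S$ in two stages. Without its bridges, it acts as an Ising bond between the pins. This bond has bounded strength, since its end-sign correlation is at most $e^{-2\Gamma_S\ell}+o(1)\le1-c$. Restoring the bridges then multiplies the partition function by at most $C$, by (13).

At each stage $Z^2d(x,y)$ is nondecreasing by (G), and $Z$ grows by a bounded factor. Lemma 5 therefore gives $d_0\le C\beta\min(f',g')$. Apply Lemma 3 with $\alpha_0=\alpha_1=C\beta^3\Gamma$. ∎

### E. Proof of Theorem 1

Start from either model of Lemma 4. Apply Lemma 6 successively to all segments containing neither $o$ nor $z$, choosing the sign that preserves the desired inequality. Each segment or bridge belongs to at most $3D+2$ neighborhoods. All accumulated tilts are therefore $O(\beta^3\Gamma)$, and they are uniform on each remaining quartic segment.

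Suppose that $o$ and $z$ lie in different segments, and let $S$ contain $o$. Insert $\hat q_o$ in $W$ and $m_S\hat\sigma_o$ in $\widetilde W$. The proof of (13) still applies, with tuples near $o$ also counted as crowded. By (12), replacing $S$ changes $\langle q_oq_z\rangle$ into $m_S\langle\sigma_oq_z\rangle$ with error at most $C\beta^2\Gamma\max_y\langle q_yq_z\rangle$. By (G), the maximum may be evaluated in the new model.

This is a relative error $O(\beta^2\Gamma)$. Indeed, Lemma 5 and (F) give $\langle\sigma_o\sigma_y\rangle\ge c$ for $y\in B$. For a discrete terminal $y$, (G) then gives $\langle\sigma_oq_z\rangle\ge c\langle q_yq_z\rangle$. A quartic terminal must lie in the segment of $z$. In that case $z\in B$, and $\langle\sigma_oq_z\rangle\ge\langle\sigma_o\sigma_z\rangle\langle a_z\rangle\ge c$, while $\langle q_yq_z\rangle\le C$.

The segment of $z$ is then replaced in the same way. If $o$ and $z$ share a segment, make both insertions at once. The absolute error is $O(\beta^2\Gamma)$, and the resulting correlation is at least $c$.

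All sites are now discrete, and each bridge joins two sites at its label. By Lemma 1(a), $m_S=m[1+O(\beta^4\Gamma)]$. The couplings between signs satisfy

$$
e^{-2K_{\rm chain}}=\tanh(\Gamma/N)\,[1+O(\beta^{13/2}\Gamma)],\qquad K_{\rm bridge}=\frac{\Gamma\kappa}{N}\,[1+O(\beta^4\Gamma)].
$$

By (G), the sign correlation lies between those of the two Ising models with $e^{-2K_{\rm chain}}=\tanh(\Gamma/(\eta N))$ and $K_{\rm bridge}=\eta\Gamma\kappa/N$, for $\eta=1\pm\epsilon$. Their transfer matrices over a unit length are proportional to

$$
\Big(e^{\frac{\eta\Gamma}{N}\sum\kappa\hat Z_u\hat Z_v}\,e^{\frac{\Gamma}{\eta N}\sum\hat X_u}\Big)^N .
$$

As $N\to\infty$, this converges to $e^{-\Gamma H_l^\eta}$ by the Trotter formula [19]. This proves (1). ∎

### F. Proof of the Corollary

Taking limits in (1) gives (2). After the substitution $q=\sqrt T\phi$, temperature enters the Gibbs weight only through $e^{-T\sum\phi^4/4}$. By (G), $\beta Q^2$ is therefore nonincreasing in $T$. Thus $Q>0$ below $T_c$ and $Q=0$ above it.

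At fixed $C_\perp$, the function $\kappa(T)$ is continuous and diverges as $T\to0$. For small $C_\perp$, there is an interval of small temperatures on which it passes from $2\kappa_c$ to $\kappa_c/2$ while staying between these values. By (2), this interval contains $T_c$. Applying (2) on both sides of $T_c$ gives

$$
(1+\epsilon)^{-2}\le\kappa(T_c)/\kappa_c\le(1-\epsilon)^{-2}.
$$

Lemma 1(a) now yields $T_c\log(1/C_\perp)\to E_K$. It also gives $\epsilon\asymp T_c^{-8}C_\perp$, which proves (3). ∎

## V. Single Kick Driving

We now consider real time. Start from Gibbs equilibrium and evolve by Hamilton's equations, with kicks $p_x\mapsto p_x+P_0$ applied at all sites. Let $\Lambda$ be the set of sites and $w(t)$ the mean absorbed energy per site. Let $\mathcal F(t)$ be the expected fraction of particles that have changed well at least once by time $t$. The site-averaged sign autocorrelation is at least $1-2\mathcal F(t)$.

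**Theorem 2.** *Fix $E<E_K$. Let $T$ be small, $L\Gamma\ge1$ and $0\le C_\perp\le T^5/D$. For any sequence of kicks,*

$$
\mathcal F(t)\le C(1+t)e^{-\beta E}+C\int_0^tw(s)\,ds,\tag{14}
$$

*where $C$ depends only on $E$, $C_\parallel$ and $D$.*

*Proof.* Both the flow and the kicks preserve phase-space volume. The relative entropy of the evolved law with respect to the Gibbs law is therefore $\beta|\Lambda|w(t)$. For any observable $Y$, the entropy inequality gives

$$
\mathbb E_tY\le\beta|\Lambda|w(t)+\log\langle e^Y\rangle .\tag{15}
$$

By (6), choose $n$ and $\zeta>0$ with $E(n,\zeta)>E$. Choose $\alpha>0$ with $(2n+3)\alpha^2/2<E(n,\zeta)-E$. Put $\chi_x=1_{a_x\le\zeta}$ and $Y=\alpha\beta\sum_x|p_x|\chi_x$. Integration over the momenta gives

$$
\langle e^Y\rangle\le\langle e^{h_*\sum_x\chi_x}\rangle,\qquad h_*=\log2+\alpha^2\beta/2 .
$$

The last integrand decreases with the amplitudes. By (F), its average is at most its value for independent chains with tilt $-\beta^{-5}$.

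For one such chain, let $\lambda(h)\ge\lambda_0$ be the top eigenvalue of $e^{h\chi/2}\mathcal Te^{h\chi/2}$, with normalized eigenfunction $\varphi$. This operator is positive semidefinite, its Hilbert–Schmidt norm is at most $Ce^h\lambda_0$, and $\|\varphi\|_\infty\le\beta^Ce^h$. Iterating the eigenvalue equation and using Laplace's principle,

$$
\partial_h\log\lambda(h)=\int\chi\varphi^2\le e^{(2n+3)h-\beta E(n,\zeta)+o(\beta)} .
$$

Comparing the traces of the $L$th powers, we obtain

$$
\frac1{|\Lambda|}\log\langle e^{h_*\sum_x\chi_x}\rangle\le\log\frac{\lambda(h_*)}{\lambda_0}+\frac{2h_*+C}{L}\le e^{-\beta E}.
$$

By (15), the site average of $\mathbb E_t|p_x|\chi_x$ is at most $C(w(t)+e^{-\beta E})$. By Jensen's inequality, the initial site average of $\langle\chi_x\rangle$ is at most $e^{-\beta E}$. Finally, a particle that starts with $a_x>\zeta$ and changes well must satisfy $\int_0^t|p_x|\chi_x\,ds\ge\zeta$. Markov's inequality gives (14). ∎

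A single kick deposits exactly $w=P_0^2/2$, because the initial mean momentum vanishes. The well pattern is therefore retained, to any prescribed accuracy, up to a time

$$
c\,\min\{e^{\beta E},\,P_0^{-2}\}.
$$

This holds uniformly in the volume and on both sides of $T_c$.

## VI. Multi-Kick Driving

Now apply kicks at times $0,t_p,2t_p,\dots$, and put $P_*=|P_0|/|\sin(t_p/\sqrt2)|$.

**Theorem 3.** *Under the hypotheses of Theorem 2, $w\le(n+1)^2P_0^2/2$ after $n+1$ kicks. If $P_*<\infty$, then also*

$$
w(t)\le CP_*^2(1+Tt^2)\qquad\text{for }t\le c/P_* .
$$

*Proof.* Let an overline denote the average over sites and initial data. Taking $Y=\beta\bar p\sum_xp_x$ in (15) gives $\bar p^2\le2w$. A kick adds $P_0\bar p+P_0^2/2$ to $w$, so it raises $\sqrt{2w}$ by at most $|P_0|$. This proves the first bound.

Next, $\langle e^{\beta\mathcal H/2}\rangle\le C^{|\Lambda|}$. To see this, drop the elastic terms in the numerator and restrict the denominator to $|q_x-1|\le\sqrt T$. Take $Y=\alpha\beta\sum_x(q_x^2-1)p_x$ with $|\alpha|\le\frac12$. Integration over the momenta and Jensen's inequality give $\log\langle e^Y\rangle\le C\alpha^2|\Lambda|$. Optimizing $\alpha$ in (15) yields

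$$
\big|\overline{(q^2-1)p}\big|\le C\big(w+\sqrt{Tw}\big).
$$

The elastic forces sum to zero. Between kicks, $\Xi=\bar p+i\,\overline{V'(q)}/\sqrt2$ therefore obeys

$$
\dot\Xi=i\sqrt2\,\Xi+\tfrac{3i}{\sqrt2}\,\overline{(q^2-1)p}.
$$

Its values just before successive kicks satisfy $\Xi_0=0$ and

$$
\Xi_{j+1}=e^{i\sqrt2t_p}(\Xi_j+P_0)+O\big(t_p(w+\sqrt{Tw})\big).\tag{16}
$$

Without the error term, this map has a fixed point $\Xi_*$ with real part $-P_0/2$ and modulus $P_*/2$. The energy absorbed in $n+1$ kicks is exactly $P_0\operatorname{Re}\sum_{j\le n}(\Xi_j-\Xi_*)$.

Iterate (16) and bound each geometric sum by $1/|\sin(t_p/\sqrt2)|$. For $w_*=\max_{s\le t}w(s)$, this gives

$$
w_*\le\tfrac12P_*^2+CtP_*\big(w_*+\sqrt{Tw_*}\big).
$$

The second bound follows when $CtP_*\le\frac14$. ∎

Theorems 2 and 3 guarantee memory up to

$$
c\,\min\{e^{\beta E},\,P_0^{-2},\,(t_p/|P_0|)^{2/3}\}
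$$

for every period. Away from resonance with the well frequency $\sqrt2$, they also guarantee it up to

$$
c\,\min\{e^{\beta E},\,P_*^{-1},\,P_*^{-2},\,(TP_*^2)^{-1/3}\}.
$$

At resonance, (16) shows that the heating bound $(n+1)^2P_0^2/2$ is asymptotically attained as $P_0,T\to0$ at fixed $n$ and $t_p$. These bounds establish a region of memory in the plane of kick period and strength, where [7] proposed a crossover on numerical grounds.

## VII. Conclusions and Future Challenges

We have shown that weakly coupled φ⁴ chains reproduce TFI two-point functions up to exponentially small changes of the parameters, on any graph of bounded degree. The comparison fixes the critical line and the order parameter, and it covers imaginary-time annealing. We have also bounded the loss of memory in the kicked classical dynamics, uniformly in the system size.

The results concern sufficiently low temperatures, and we have not estimated $T_0$ or optimized the power $\beta^7$. The comparison uses ferromagnetic correlation inequalities, so frustrated couplings will require another method. It does not identify the classical Hamiltonian flow with unitary quantum evolution. Finally, we have proved only lower bounds on the memory time. Showing that memory is eventually lost requires control of kink transport in a deterministic lattice, which remains open.

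## References

[1] D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[2] J. A. Krumhansl and J. R. Schrieffer, Phys. Rev. B **11**, 3535 (1975).

[3] B. Stoeckly and D. J. Scalapino, Phys. Rev. B **11**, 205 (1975).

[4] A. R. Bishop and J. A. Krumhansl, Phys. Rev. B **12**, 2824 (1975).

[5] P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[6] W. C. Kerr and A. R. Bishop, Phys. Rev. B **34**, 6295 (1986).

[7] M. Thudiyangal, P. G. Kevrekidis, A. Saxena and A. R. Bishop, "A nonlinear journey from structural phase transitions to quantum annealing," arXiv:2401.15020.

[8] A. D. King *et al.*, Nature Physics **18**, 1324 (2022).

[9] A. Sinha and U. Basumatary, "Lectures on quantum field theory on a quantum computer," arXiv:2512.02706, Sec. 5.2.

[10] A. Kargol, Y. Kondratiev and Y. Kozitsky, "Phase transitions and quantum stabilization in quantum anharmonic crystals," arXiv:0710.2303.

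[11] D. Wells, Ph.D. thesis, Indiana University (1977); J. Bricmont, J. L. Lebowitz and C.-E. Pfister, J. Stat. Phys. **24**, 269 (1981).

[12] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991); C. Bezuidenhout, G. Grimmett and H. Kesten, Commun. Math. Phys. **158**, 1 (1993).

[13] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[14] T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo, "The supercritical phase of the φ⁴ model is well behaved," arXiv:2501.05353.

[15] A. Carati and A. M. Maiocchi, "Exponentially long stability times for a nonlinear lattice in the thermodynamic limit," arXiv:1011.5846.

[16] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[17] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[18] C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975). The extension to quartic sites uses B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

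[19] M. Suzuki, Prog. Theor. Phys. **56**, 1454 (1976).
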